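\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{question}{Question}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\DeclareMathOperator{\Fin}{Fin}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{Density and Universality of the Kat\v{e}tov Order on $F_\sigma$ Ideals}
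\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Kat\v{e}tov order on $F_\sigma$ ideals is dense, and that each of its nontrivial intervals is as complicated as possible: if $\I<_K\J$ are $F_\sigma$ ideals, then every $\Sig$ quasi-order is Borel reducible to the Kat\v{e}tov order on the tall $F_\sigma$ ideals strictly between them. Thus the Kat\v{e}tov order on $F_\sigma$ ideals is a complete $\Sig$ quasi-order. The same construction shows that isomorphism of $F_\sigma$ ideals is a complete $\Sig$ equivalence relation. This complexity persists when we fix all the relations $\omega\to(\I^+)^n_{k,l}$ and the winner of the cut-and-choose game. Finally, we show that player I wins the cut-and-choose game for the Solecki ideal, which settles a question of J.~Zapletal.
\end{abstract}

\section*{Introduction}

The Kat\v{e}tov order is the usual tool for comparing combinatorial properties of ideals on countable sets, and this article describes its intervals. For descriptive set theory we follow \cite{kechris}. All results are theorems of ZFC. Ideals on a countably infinite set $X$ are proper and contain the ideal $\Fin$ of finite sets, and we identify $\mathcal P(X)$ with $2^X$. We write $\I^+=\mathcal P(X)\setminus\I$ and $\I\res A=\I\cap\mathcal P(A)$. We call $\I$ \emph{tall} when each infinite subset of $X$ has an infinite subset in $\I$.

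Let $\I$ and $\J$ be ideals on $X$ and $Y$. Then $\I\le_K\J$ means that some $f:Y\to X$ satisfies $f^{-1}[A]\in\J$ for all $A\in\I$, and $\I<_K\J$ means that in addition $\J\nleq_K\I$. An ideal that is not tall is Kat\v{e}tov below every ideal, and $\J$ is tall exactly when $\Fin<_K\J$. We write $\I\approx\J$ when a bijection from $X$ to $Y$ carries $\I$ onto $\J$. The sum $\I\oplus\J$ consists of the subsets of the disjoint union $X\sqcup Y$ whose two parts lie in $\I$ and $\J$. It is the greatest lower bound of $\I$ and $\J$ in the Kat\v{e}tov order.

A \emph{code} is a nonempty compact family $\G\subseteq\mathcal P(X)$. The codes form a Polish space in the Vietoris topology. Let $\langle\G\rangle$ consist of the sets covered by a finite set and finitely many members of $\G$. This is either an $F_\sigma$ ideal or all of $\mathcal P(X)$, and we use the terminology above in both cases. Every $F_\sigma$ ideal has a code, and the relation $A\in\langle\G\rangle$ is Borel in $(A,\G)$. Hence, for a fixed analytic ideal $\J$, the relations
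\[
\langle\G\rangle\le_K\langle\G'\rangle,\qquad
\langle\G\rangle\approx\langle\G'\rangle,\qquad
\J\le_K\langle\G'\rangle,\qquad
\J\oplus\langle\G\rangle\le_K\langle\G'\rangle
\]
are $\Sig$ in the codes: each asserts that some function satisfies a coanalytic condition.

\begin{deff}
Let $Q$ and $Q'$ be binary relations on standard Borel spaces. We say that $Q$ is \emph{Borel reducible} to $Q'$ if there is a Borel map $\theta$ with $x\,Q\,y\Leftrightarrow\theta(x)\,Q'\,\theta(y)$. A $\Sig$ quasi-order is \emph{complete} if every $\Sig$ quasi-order is Borel reducible to it. Complete $\Sig$ equivalence relations are defined in the same way. Relations between $F_\sigma$ ideals are regarded as relations between their codes.
\end{deff}

Several parts of the Kat\v{e}tov order have been described before. Guzm\'an and Meza-Alc\'antara \cite{guzmanmeza} embedded $\mathcal P(\omega)/\Fin$ in it. Das, Filip\'ow, G{\l}\k{a}b, and Tryba \cite{das} found such an embedding in the interval between $\mathcal{ED}$ and $\Fin\times\Fin$. Minami and Sakai \cite{minamisakai} determined the cofinal type of the $F_\sigma$ ideals. Greb\'ik and Hru\v{s}\'ak \cite{grebikhrusak} solved a basic problem from \cite{hrusak} by proving that no tall Borel ideal is minimal. In other words, the order is dense immediately above $\Fin$.

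We prove that it is dense immediately above every $F_\sigma$ ideal, and that every nontrivial interval of $F_\sigma$ ideals contains a copy of every $\Sig$ quasi-order. By the computation above, $\Sig$ is the largest class for which this could hold. As far as we know, both the density and the completeness of the order as a quasi-order are new. The first three sections prove these results, and the last one turns to the Ramsey properties and the game studied by Pelayo-G\'omez \cite{pelayo}.

\paragraph{Section 1 (Contractions).}
We give a way to complete a partial Kat\v{e}tov reduction to an $F_\sigma$ ideal. It applies when the set on which the reduction is undefined can be mapped back into $\omega$ so that preimages shrink. No definability of the other ideal is needed.

\paragraph{Section 2 (Density).}
Given an $F_\sigma$ ideal $\I$, we associate an ideal $\LL\ge_K\I$ with each $\Sig$ statement. If the statement is true, then $\LL\le_K\I$. If it is false, then $\J\oplus\LL\le_K\I$ holds only when $\J\le_K\I$. We deduce that an ideal lies strictly between $\I$ and any analytic $\J>_K\I$, and that it can be chosen $F_\sigma$ when $\J$ is $F_\sigma$ (Theorem~\ref{thm:density}).

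\paragraph{Section 3 (Universal intervals).}
A fixed point argument places every $\Sig$ quasi-order between $\I$ and $\J$, with equivalent points going to isomorphic ideals (Theorem~\ref{thm:main}). This is our main result. It determines the complexity of the Kat\v{e}tov order, of Kat\v{e}tov equivalence, and of isomorphism for $F_\sigma$ ideals.

\paragraph{Section 4 (Ramsey properties and the cut-and-choose game).}
Above any $F_\sigma$ ideal we find a universal family of tall $F_\sigma$ ideals with the same partition relations and the same winner of the game. We then give a winning strategy for player I in the game for the Solecki ideal. This settles a question of Zapletal in the direction conjectured in \cite[Section 3]{pelayo}. It also shows that the Solecki ideal fails the Ramsey property for triples.

\section{Contractions}

Throughout the first three sections, $\I$ is a fixed $F_\sigma$ ideal on $\omega$. By Mazur's theorem \cite{mazur}, $\I=\{A:\varphi(A)<\infty\}$ for a lower semicontinuous submeasure $\varphi$. We need a submeasure for which large sets split efficiently into small ones. The usual covering number has this property.

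\begin{lema}\label{lem:psi}
There is a compact hereditary family $\K$ that contains all singletons and satisfies $\langle\K\rangle=\I$. Let $\psi(A)\in\omega\cup\{\infty\}$ be the least number of members of $\K$ needed to cover $A$. Then:
\begin{itemize}
\item $\psi$ is a lower semicontinuous submeasure, $\psi(A)\le|A|$, and $\I=\{A:\psi(A)<\infty\}$;
\item if $\psi(A)\le jk$, then $A$ is a union of $j$ sets of submeasure at most $k$.
\end{itemize}
\end{lema}
\begin{proof}
Put $\K=\{A:|A|\le1\}\cup\{A\ne\emptyset:\varphi(A)\le\min A\}$. This is a hereditary subfamily of $\I$. It is closed because nonmembership is witnessed by a finite initial segment. If $A\in\I$ and $n\ge\varphi(A)$, then $A\setminus n\in\K$, so $\K$ generates $\I$. The family $\{A:\psi(A)\le k\}$ is the image of $\K^k$ under the union map and is therefore compact. This gives lower semicontinuity. The other assertions follow from the definition of $\psi$.
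\end{proof}

Fix these $\K$ and $\psi$.

\begin{deff}
Let $E\subseteq\omega$. A function $g:E\to\omega$ is a \emph{contraction} if there are $k\ge1$ and $n\in\omega$ such that, for every $D\subseteq\omega\setminus n$,
\[
\psi(D)\le2k\ \Longrightarrow\ \psi(g^{-1}[D])\le k.
\]
\end{deff}

\begin{prop}\label{prop:iteration}
Let $\J$ be an ideal on $Y$, and let $E\subseteq\omega$. Suppose that $h:\omega\setminus E\to Y$ satisfies $h^{-1}[B]\in\I$ for every $B\in\J$, and that $g:E\to\omega$ is a contraction whose fibers belong to $\I$. Then $\J\le_K\I$.
\end{prop}
\begin{proof}
Let $k,n$ witness that $g$ is a contraction. The set $g^{-1}[\{0,\ldots,n-1\}]$ belongs to $\I$. Remove it from $E$ and extend $h$ to it arbitrarily. The hypotheses are preserved, and now $\psi(g^{-1}[D])\le k$ for every $D\subseteq\omega$ with $\psi(D)\le2k$. Splitting a set $D\in\I$ as in Lemma~\ref{lem:psi}, we obtain
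\begin{equation}\label{eq:half}
\psi(g^{-1}[D])\le k\left\lceil\frac{\psi(D)}{2k}\right\rceil\le\frac{\psi(D)}2+k.
\end{equation}
Let $E_\infty$ be the set of $i$ for which all the points $i,g(i),g^2(i),\ldots$ are defined and lie in $E$.

\begin{claim}
$E_\infty\in\I$.
\end{claim}
\begin{proof}
Let $H\subseteq E_\infty$ be finite, and put $H_j=g^j[H]$. Since $\psi(H_j)\le|H|$, the number $s=\max_j\psi(H_j)$ is finite. We have $H_j\subseteq g^{-1}[H_{j+1}]$, so \eqref{eq:half} gives $s\le s/2+k$. Thus $\psi(H)\le2k$. By lower semicontinuity, $\psi(E_\infty)\le2k$.
\end{proof}

For $i\notin E_\infty$, take the $j\ge0$ with $g^j(i)\notin E$ and put $f(i)=h(g^j(i))$. Define $f$ arbitrarily on $E_\infty$. Given $B\in\J$, let
\[
X_0=h^{-1}[B],\qquad X_{j+1}=X_0\cup g^{-1}[X_j].
\]
These sets increase, and induction using \eqref{eq:half} shows that $\psi(X_j)\le2\psi(X_0)+2k$. By lower semicontinuity, their union satisfies the same bound. Hence $f^{-1}[B]\subseteq E_\infty\cup\bigcup_jX_j\in\I$, and $f$ witnesses $\J\le_K\I$.
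\end{proof}

\section{Density of the Kat\v{e}tov Order}

Greb\'ik and Hru\v{s}\'ak \cite{grebikhrusak} obtain new tall ideals from the fact that a $\Sig$ set need not be $\boldsymbol\Pi^1_2$. We use their idea with $\I$ in place of $\Fin$. The difficulty is that $\I$ may have restrictions of very high Kat\v{e}tov degree, so an ideal built to lie above $\I$ may still be below one of them. Proposition~\ref{prop:iteration} will deal with this.

A \emph{tree} is a nonempty subset of $\omega^{<\omega}$ closed under initial segments. Recall that every $\Sig$ set $S\subseteq2^\omega$ has a \emph{normal form}: there is a continuous map $T$ from $2^\omega\times2^\omega$ to the space of trees such that $t\in S$ if and only if $T(t,z)$ is well-founded for some $z$. The same holds for subsets of finite powers of $2^\omega$.

In the next definition, a sufficiently sparse set bounds a branch of a tree. This device is used in \cite{grebikvid}; here sparseness is measured with $\psi$.

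\begin{deff}
A set $D\subseteq\omega$ is \emph{admissible} if it is empty or $\psi(D)\le\min D$. A \emph{$D$-sequence} is a finite or infinite sequence $d_0<d_1<\cdots$ of elements of $D$ whose consecutive terms satisfy
\[
\psi(D\cap[d_i,d_{i+1}))>d_i.
\]
For a tree $T$, let $\F(T)$ be the family of all $D\subseteq\omega$ with the following property: for each finite $D$-sequence $(d_i)_{i<j}$ there is $\sigma\in T\cap\omega^j$ with $\sigma(i)\le d_i$ for all $i<j$.
\end{deff}

Admissible sets belong to $\I$, and their subsets are admissible. The singleton $\{n\}$ is admissible for $n\ge1$.

\begin{lema}\label{lem:sparse}
The relation $D\in\F(T)$ is closed in $(D,T)$, and $\emptyset\in\F(T)$. Moreover:
\begin{enumerate}
\item if $T$ is well-founded, then $\F(T)\subseteq\I$;
\item if $T$ is ill-founded and $D_0,D_1,\ldots$ are pairwise disjoint finite admissible sets, then $\bigcup_{j\in N}D_j\in\F(T)$ for some infinite $N\subseteq\omega$.
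\end{enumerate}
\end{lema}
\begin{proof}
A failure of $D\in\F(T)$ depends on a finite part of $D$ and on the absence of finitely many nodes from $T$. Thus the relation is closed. The only $\emptyset$-sequence is the empty one, so $\emptyset\in\F(T)$.

If $\psi(D)=\infty$, lower semicontinuity provides an infinite $D$-sequence. If also $D\in\F(T)$, the nodes of $T$ bounded by this sequence form an infinite finitely branching tree. K\"onig's lemma gives (1).

For (2), we may assume that all the $D_j$ are nonempty. Let $\beta$ be an infinite branch of $T$. Choose $j_0<j_1<\cdots$ with $\beta(i)\le\min D_{j_i}$ and $\max D_{j_i}<\min D_{j_{i+1}}$, and put $D=\bigcup_iD_{j_i}$. If $d<d'$ lie in the same block $D_{j_i}$, then
\[
\psi(D\cap[d,d'))\le\psi(D_{j_i})\le d.
\]
So the terms of a $D$-sequence lie in distinct blocks, and $d_i\ge\min D_{j_i}\ge\beta(i)$. The initial segments of $\beta$ witness $D\in\F(T)$.
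\end{proof}

Our ideals live on the following forest. One of its components would suffice for density. The others are needed in Section 3.

\begin{deff}
For $r\in\omega$, let $\BB_r=(2^\omega)^{2r+1}$. The elements of $\bigcup_r\BB_r$ are called \emph{branches}. For $b\in\BB_r$ and $n\ge r$, let $b\res n\in(2^n)^{2r+1}$ be the coordinatewise restriction. Let $P$ be the set of all these \emph{nodes}, ordered by $b\res m\le b\res n$ for $r\le m\le n$. The \emph{level} of a node is $\lambda(b\res n)=n$. For $D\subseteq\omega$, put
\[
b[D]=\{b\res n:n\in D,\ n\ge r\}.
\]
\end{deff}

Every level of $P$ is finite. Every infinite chain is contained in some $b[\omega]$, and $b[\omega]\cap b'[\omega]$ is finite when $b\ne b'$.

\begin{deff}\label{def:L}
A \emph{labeling} $\tau$ assigns to each $b\in\BB_r$ trees $\tau_0(b),\ldots,\tau_r(b)$, continuously on each $\BB_r$. A branch is \emph{good} for $\tau$ if all its trees are well-founded. Define
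\begin{align*}
\G_0&=\{X\subseteq P:\lambda[X]\in\K\},\\
\G_1&=\{X\subseteq P:\lambda[c]\text{ is admissible for every chain }c\subseteq X\},\\
\G_2(\tau)&=\{b[D]:r\in\omega,\ b\in\BB_r,\ D\in\F(\tau_i(b))\text{ for some }i\le r\}.
\end{align*}
Put $\G(\tau)=\G_0\cup\G_1\cup\G_2(\tau)$ and $\LL(\tau)=\langle\G(\tau)\rangle$.
\end{deff}

\begin{lema}\label{lem:codes}
Each $\G(\tau)$ is a code. If the trees $\tau^t_i(b)$ depend continuously on $(t,b)$, where $t$ ranges over a compact metric space, then $t\mapsto\G(\tau^t)$ is Borel.
\end{lema}
\begin{proof}
The families $\G_0$ and $\G_1$ are closed, since nonmembership is witnessed by a finite subset. For fixed $r$, Lemma~\ref{lem:sparse} and the continuity of $(b,D)\mapsto b[D]$ show that the pairs $(t,b[D])$ with $b\in\BB_r$ and $D\in\bigcup_{i\le r}\F(\tau^t_i(b))$ form a compact set. These sets $b[D]$ lie at levels at least $r$, so they converge uniformly to $\emptyset$ as $r\to\infty$. Thus $\{(t,X):X\in\G(\tau^t)\}$ is compact. Its sections are compact and depend upper semicontinuously on $t$, which gives both assertions.
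\end{proof}

\begin{prop}\label{prop:good}
For every labeling $\tau$, $\I\le_K\LL(\tau)$. If $\tau$ has a good branch, then $\LL(\tau)\le_K\I$.
\end{prop}
\begin{proof}
The map $\lambda$ witnesses the first assertion, because $\G_0\subseteq\LL(\tau)$.

Let $b\in\BB_r$ be good, and put $f(n)=b\res\max\{n,r\}$. This map is finite-to-one. Up to a finite set, the preimage of a member of $\G_0$ belongs to $\K$, and the preimage of a member of $\G_1$ is admissible. Consider a generator $b'[D]$ with $D\in\F(\tau_i(b'))$. If $b'\ne b$, its preimage is finite. If $b'=b$, its preimage is almost equal to $D$, which belongs to $\I$ by Lemma~\ref{lem:sparse}(1). Thus $f$ witnesses $\LL(\tau)\le_K\I$.
\end{proof}

\begin{prop}\label{prop:bad}
Suppose that $\tau$ has no good branch. Then $\LL(\tau)$ is tall, and for every ideal $\J$,
\[
\J\oplus\LL(\tau)\le_K\I\ \Longrightarrow\ \J\le_K\I.
\]
\end{prop}
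\begin{proof}
An infinite subset of $P$ contains an infinite antichain or an infinite chain that avoids level $0$. Such an antichain belongs to $\G_1$. Such a chain lies on a branch with an ill-founded tree, and Lemma~\ref{lem:sparse}(2), applied to singletons, gives an infinite subset in $\G_2(\tau)$. This proves tallness.

Let $Y$ be the base of $\J$, and let $f:\omega\to Y\sqcup P$ witness $\J\oplus\LL(\tau)\le_K\I$. Put $E=f^{-1}[P]$, $g=\lambda\circ(f\res E)$, and $h=f\res(\omega\setminus E)$. The fibers of $g$ are preimages of finite sets under $f$, so they belong to $\I$. By Proposition~\ref{prop:iteration}, the following claim completes the proof.

\begin{claim}
$g$ is a contraction.
\end{claim}
\begin{proof}
Suppose not. By lower semicontinuity, for all $k\ge1$ and $n\in\omega$ there is a finite $H\subseteq E$ such that
\begin{equation}\label{eq:H}
\psi(H)>k,\qquad \min g[H]\ge n,\qquad \psi(g[H])\le2k.
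\end{equation}

We choose integers $0=m_0<m_1<\cdots$ and finite sets $H_j\subseteq E$. Given $m_j$, call $\{q\le p:\lambda(q)\le m_j\}$ the \emph{stem} of a node $p$; it may be empty. There are finitely many stems, say $a$. Take $H$ as in \eqref{eq:H} for $k=(j+1)a$ and $n=m_j+2k$. Then $g[H]$ is admissible. By subadditivity, there is $H_j\subseteq H$ with $\psi(H_j)>j$ such that all nodes of $S_j=f[H_j]$ have the same stem $c_j$. Choose $m_{j+1}>\max\lambda[S_j]$. Thus $\lambda[S_j]$ is an admissible subset of $(m_j,m_{j+1})$.

Each $c_j$ has the form $b_j[\{0,\ldots,m_j\}]$ with $b_j\in\BB_{r_j}$. Along some infinite $N\subseteq\omega$, either $r_j\to\infty$, or $r_j$ is constant and $b_j$ converges to a branch $b$. Accordingly, $c_j$ converges along $N$ to $c=\emptyset$ or to $c=b[\omega]$. Since the $S_j$ are finite, we can thin out $N$ so that
\[
c_l\cap S_j=c\cap S_j\qquad(j<l\text{ in }N).
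\]
Suppose that $j<l$ are in $N$ and that $p\in S_j$ is comparable with $q\in S_l$. Then $\lambda(p)<m_l<\lambda(q)$, so $p\in c_l$ and hence $p\in c$. It follows that every chain in $\bigcup_{j\in N}(S_j\setminus c)$ lies in a single $S_j$. This union therefore belongs to $\G_1$.

If $c=b[\omega]$, one of the trees of $b$ is ill-founded. Apply Lemma~\ref{lem:sparse}(2) to that tree and the sets $\lambda[S_j\cap c]$, and thin out $N$ again so that $\bigcup_{j\in N}(S_j\cap c)\in\G_2(\tau)$. In both cases we obtain $\bigcup_{j\in N}S_j\in\LL(\tau)$. Its preimage under $f$ contains $H_j$ for every $j\in N$ and so has infinite submeasure. This contradicts the choice of $f$.
\end{proof}

Hence $\J\le_K\I$.
\end{proof}

\begin{teo}\label{thm:density}
Let $\I$ be an $F_\sigma$ ideal and $\J$ an analytic ideal with $\I<_K\J$. There is a tall $F_\sigma$ ideal $\LL$ such that
\[
\I<_K\J\oplus\LL<_K\J.
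\]
In particular, the Kat\v{e}tov order on $F_\sigma$ ideals is dense.
\end{teo}
\begin{proof}
Fix a $\Sig$ set $S\subseteq2^\omega$ that is not $\boldsymbol\Pi^1_2$, with normal form $T$. Let $\tau^t_i(b)=T(t,z)$ for all $i$, where $z$ is the last coordinate of $b$. Then $\tau^t$ has a good branch if and only if $t\in S$.

By Lemma~\ref{lem:codes}, the set $S'=\{t:\J\le_K\LL(\tau^t)\}$ is $\Sig$. It is disjoint from $S$, by Proposition~\ref{prop:good} and $\J\nleq_K\I$. Since it cannot be the complement of $S$, there is $t\notin S\cup S'$. Put $\LL=\LL(\tau^t)$.

We have $\I\le_K\J\oplus\LL\le_K\J$. Since $t\notin S'$, the family $\LL$ is a proper ideal and the second inequality is strict. Since $t\notin S$, Proposition~\ref{prop:bad} shows that $\LL$ is tall and that the first inequality is strict.
\end{proof}

\section{Universal Intervals}

To embed a quasi-order $Q$, we build ideals that refer to their own Kat\v{e}tov relations. They copy $Q$ in $\omega_1$ stages. If a reduction between them appears before $Q$ justifies it, the copying stops and one of the ideals is given a good branch. Propositions~\ref{prop:good} and \ref{prop:bad} will show that this never happens. The plan is modeled on the use of the recursion theorem to prove universality of computably enumerable preorders; see Montagna and Sorbi \cite{montagnasorbi} and Andrews and Sorbi \cite{andrewssorbi}. As in the work of Louveau and Rosendal on analytic quasi-orders \cite{louveaurosendal}, transitivity is handled by finite chains of witnesses.

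The first lemma contains the comparison of stages. For a set $A\subseteq2^\omega\times X$, we write $A_t$ for its section at $t$.

\begin{lema}\label{lem:stages}
Let $Q$ be a $\Sig$ quasi-order on $2^\omega$, and let $A\subseteq(2^\omega)^3$ be $\Sig$. There are $\Sig$ sets $R\subseteq(2^\omega)^3$ and $C\subseteq(2^\omega)^2$ such that, for every $t\in2^\omega$, the relation $R_t$ is a quasi-order and one of the following holds:
\begin{itemize}
\item[\textup{(a)}] $A_t\subseteq Q$, $R_t=Q$, and $C_t=\emptyset$;
\item[\textup{(b)}] there is $(x,y)\in A_t\setminus R_t$ with $C_t=\{y\}$.
\end{itemize}
\end{lema}
\begin{proof}
Let $u,v$ range over the compact zero-dimensional space of linear orders on subsets of $\omega$. Let $\WO$ be the coanalytic set of well-orders, and let $|v|$ be the order type of $v\in\WO$. For $n$ in the field of $v$, write $v\res n$ for the initial segment of $v$ strictly below $n$.

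For a tree $T$, write $T\preceq v$ if there is a map $\rho$ from $T$ to the field of $v$ such that $\sigma\subsetneq\sigma'$ implies $\rho(\sigma')<_v\rho(\sigma)$. This relation is analytic. For $v\in\WO$ it depends only on $|v|$, and $T$ is well-founded if and only if $T\preceq\alpha$ for some $\alpha<\omega_1$.

Take normal forms $T_Q$ and $T_A$ for $Q$ and $A$. Let $Q^v$ be the reflexive transitive closure of
\[
\{(x,y):\exists z\ T_Q(x,y,z)\preceq v\}.
\]
For $v\in\WO$ of type $\alpha$, write $Q^\alpha=Q^v$. The quasi-orders $Q^\alpha$ increase with $\alpha$, and their union is $Q$. The relation $(x,y)\in Q^v$ is analytic in $(v,x,y)$. Hence there is a continuous tree-valued map $T_*$ such that
\[
(x,y)\notin Q^v\iff T_*(v,x,y)\text{ is well-founded}.
\]
Call $(x,y)$ a \emph{$t$-error at $v$} if
\begin{itemize}
\item $T_A(t,x,y,z)\preceq v$ for some $z$, and
\item $T_*(v\res n,x,y)\preceq v$ for every $n$ in the field of $v$.
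\end{itemize}
This relation is analytic in $(t,v,x,y)$. When $v\in\WO$, it implies that $|v|>0$ and
\begin{equation}\label{eq:error}
(x,y)\in A_t\setminus\bigcup_{\alpha<|v|}Q^\alpha.
\end{equation}

\begin{claim}\label{claim:error}
Every $(x,y)\in A_t\setminus Q$ is a $t$-error at some $v\in\WO$.
\end{claim}
\begin{proof}
For $\alpha<\omega_1$, the set $\{T_*(u,x,y):u\in\WO,\ |u|=\alpha\}$ is an analytic set of well-founded trees. By the boundedness theorem, there is $\beta(\alpha)<\omega_1$ with $T\preceq\beta(\alpha)$ for all its members $T$. Choose $\gamma<\omega_1$ closed under $\beta$ and large enough that $T_A(t,x,y,z)\preceq\gamma$ for some $z$. Any $v$ of type $\gamma$ works.
\end{proof}

Let $\gamma(t)$ be the least type of a well-order at which there is a $t$-error, with $\gamma(t)=\omega_1$ if there is none. Let $Z(t,u)$ say that there is a $t$-error at some linear order that embeds in $u$. The relation $Z$ is analytic, and for $u\in\WO$ it holds exactly when $\gamma(t)\le|u|$. Put $R_t=\bigcup_{\alpha<\gamma(t)}Q^\alpha$. This is a quasi-order because $\gamma(t)>0$, and $R$ is $\Sig$ because
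\[
(x,y)\in R_t\iff\exists u\ \bigl(u\in\WO\ \wedge\ \neg Z(t,u)\ \wedge\ (x,y)\in Q^u\bigr).
\]

Call $(x,y)$ a \emph{first $t$-error} if it is a $t$-error at some $v\in\WO$ such that $Z(t,v\res n)$ fails for all $n$ in the field of $v$. Such a $v$ has type $\gamma(t)$. The set of $(t,x,y)$ for which $(x,y)$ is a first $t$-error is $\Sig$. By the Novikov--Kond\^o uniformization theorem for $\Sig$ sets, there is a function $t\mapsto(x_t,y_t)$ with $\Sig$ graph that selects a first $t$-error for each $t$ with $\gamma(t)<\omega_1$. Let $C$ be the set of the pairs $(t,y_t)$.

If $\gamma(t)=\omega_1$, then (a) holds by Claim~\ref{claim:error}. Otherwise (b) holds for $(x_t,y_t)$ by \eqref{eq:error}.
\end{proof}

We next arrange the self-reference. Let $G\subseteq2^\omega\times(2^\omega)^3$ and $G'\subseteq2^\omega\times(2^\omega)^2$ be universal $\Sig$ sets. Write $t_0,t_1$ for the even and odd parts of $t\in2^\omega$, and define $\Sig$ sets $U,V$ by
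\[
U_t=\{(x,y):(t_0,t,x,y)\in G\},\qquad V_t=\{y:(t_1,t,y)\in G'\}.
\]
For any $\Sig$ sets $R\subseteq(2^\omega)^3$ and $C\subseteq(2^\omega)^2$, there is $t$ such that
\begin{equation}\label{eq:fixed}
U_t=R_t\quad\text{and}\quad V_t=C_t.
\end{equation}
Indeed, it suffices to choose $t_0,t_1$ with $G_{t_0}=R$ and $G'_{t_1}=C$. Fix normal forms $T_U$ and $T_V$ for $U$ and $V$.

\begin{deff}
Let $t,x\in2^\omega$. For $b=(z_1,x_1,\ldots,z_r,x_r,z)\in\BB_r$, put $x_0=x$ and
\[
\tau^{t,x}_i(b)=T_U(t,x_i,x_{i+1},z_{i+1})\quad(i<r),\qquad
\tau^{t,x}_r(b)=T_V(t,x_r,z).
\]
Write $\G_{t,x}=\G(\tau^{t,x})$ and $\LL_{t,x}=\LL(\tau^{t,x})$.
\end{deff}

The map $(t,x)\mapsto\G_{t,x}$ is Borel by Lemma~\ref{lem:codes}. If $U_t$ is a quasi-order, then
\begin{equation}\label{eq:good}
\tau^{t,x}\text{ has a good branch}\iff(x,y)\in U_t\text{ for some }y\in V_t.
\end{equation}

\begin{lema}\label{lem:embed}
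If $(x,y)\in U_t$, then $\LL_{t,y}$ is isomorphic to a restriction of $\LL_{t,x}$.
\end{lema}
\begin{proof}
For $j\in\{0,1\}$, let $P_j=\{b\res(r+j):r\in\omega,\ b\in\BB_r\}$. These sets are disjoint infinite antichains, so they belong to $\LL_{t,y}$. Put $P'=P\setminus P_0$. A bijection from $P_0\cup P_1$ onto $P_1$, extended by the identity, shows that $\LL_{t,y}\approx\LL_{t,y}\res P'$.

Choose $w$ such that $T_U(t,x,y,w)$ is well-founded. For $b\in\BB_r$, let $b^*=(w,y)^\frown b\in\BB_{r+1}$. The trees assigned to $b^*$ by $\tau^{t,x}$ are $T_U(t,x,y,w)$ followed by the trees assigned to $b$ by $\tau^{t,y}$. Define an injection $e:P'\to P$ by
\[
e(b\res n)=b^*\res n\qquad(b\in\BB_r,\ n\ge r+1).
\]
It preserves levels, and it preserves comparability in both directions. Hence images and preimages under $e$ preserve $\G_0$ and $\G_1$. Also $e[b[D]\cap P']=b^*[D]$, so the images of members of $\G_2(\tau^{t,y})$ belong to $\G_2(\tau^{t,x})$.

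Conversely, consider $b'[D]$ with $D\in\F(\tau^{t,x}_i(b'))$. If $b'$ is not of the form $b^*$, then $b'[\omega]$ meets the range of $e$ in a finite set. If $b'=b^*$, then $e^{-1}[b'[D]]\subseteq b[D]$. For $i\ge1$, the set $b[D]$ belongs to $\G_2(\tau^{t,y})$. For $i=0$, Lemma~\ref{lem:sparse}(1) gives $D\in\I$, so $b[D]\in\langle\G_0\rangle$. Thus $e$ is an isomorphism from $\LL_{t,y}\res P'$ onto $\LL_{t,x}\res e[P']$.
\end{proof}

The set $\Phi$ in the next proposition will be used in Section 4. For the main theorem it may be taken empty.

\begin{prop}\label{prop:family}
Let $\J$ be an analytic ideal with $\J\nleq_K\I$. Let $\Phi$ be a $\Sig$ set of codes on $P$ such that $\langle\G\rangle\nleq_K\I$ for all $\G\in\Phi$. Let $Q$ be a $\Sig$ quasi-order on a Polish space. There is a Borel map $x\mapsto\G_x$ into the codes outside $\Phi$ such that the families $\LL_x=\langle\G_x\rangle$ are tall $F_\sigma$ ideals and:
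\begin{enumerate}
\item $\I\le_K\LL_x$, $\J\nleq_K\LL_x$, and $\J\oplus\LL_x\nleq_K\I$;
\item if $x\,Q\,y$, then $\LL_y$ is isomorphic to a restriction of $\LL_x$, so $\LL_x\le_K\LL_y$;
\item if $x\,Q\,y$ fails, then $\J\oplus\LL_x\nleq_K\LL_y$, so $\LL_x\nleq_K\LL_y$;
\item if $x\,Q\,y$ and $y\,Q\,x$, then $\LL_x\approx\LL_y$.
\end{enumerate}
\end{prop}
\begin{proof}
Transfer $Q$ to a proper Borel subset of $2^\omega$ and extend it by equality. We may thus assume that $Q$ is a quasi-order on $2^\omega$ and that for every $y$ there is $x$ with $(x,y)\notin Q$. The set
\[
A=\{(t,x,y):\J\oplus\LL_{t,x}\le_K\LL_{t,y}\ \text{ or }\ \G_{t,y}\in\Phi\}
\]
is $\Sig$. Take $R$ and $C$ from Lemma~\ref{lem:stages}, and then take $t$ satisfying \eqref{eq:fixed}. In particular, $U_t$ is a quasi-order.

\begin{claim}
Alternative \textup{(b)} of Lemma~\ref{lem:stages} fails for $t$.
\end{claim}
\begin{proof}
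Suppose that $(x,y)\in A_t\setminus U_t$ and $V_t=\{y\}$. By \eqref{eq:good}, $\tau^{t,y}$ has a good branch and $\tau^{t,x}$ has none. Proposition~\ref{prop:good} gives $\LL_{t,y}\le_K\I$, so $\G_{t,y}\notin\Phi$. Since $(x,y)\in A_t$, we must have
\[
\J\oplus\LL_{t,x}\le_K\LL_{t,y}\le_K\I.
\]
Proposition~\ref{prop:bad} now gives $\J\le_K\I$, a contradiction.
\end{proof}

Therefore $A_t\subseteq Q$, $U_t=Q$, and $V_t=\emptyset$. Put $\G_x=\G_{t,x}$. Assertion (2) is Lemma~\ref{lem:embed}, and (3) follows from $A_t\subseteq Q$.

No $\tau^{t,x}$ has a good branch. By Propositions~\ref{prop:good} and \ref{prop:bad}, each $\LL_x$ is tall, $\I\le_K\LL_x$, and $\J\oplus\LL_x\nleq_K\I$. Given $y$, choose $x$ with $(x,y)\notin Q$. Then $(x,y)\notin A_t$, so $\G_y\notin\Phi$ and $\J\nleq_K\LL_y$. In particular, $\LL_y$ is proper. This proves (1).

Assertion (4) follows from (2) by the usual Schr\"oder--Bernstein argument; compare \cite{kwelatryba}. Let $e,e':P\to P$ be isomorphisms of $\LL_x$ onto a restriction of $\LL_y$ and of $\LL_y$ onto a restriction of $\LL_x$. There is a bijection of $P$ that agrees with $e$ on some set and with $(e')^{-1}$ on its complement. On each of these two pieces it preserves membership in the ideals in both directions. Hence it is an isomorphism.
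\end{proof}

\begin{teo}\label{thm:main}
Let $\I$ be an $F_\sigma$ ideal and $\J$ an analytic ideal with $\I<_K\J$. For every $\Sig$ quasi-order $Q$ on a Polish space, there is a Borel assignment of codes of $F_\sigma$ ideals $\LL_x$ such that the ideals $\J_x=\J\oplus\LL_x$ are tall and satisfy:
\begin{itemize}
\item $\I<_K\J_x<_K\J$;
\item $\J_x\le_K\J_y$ if and only if $x\,Q\,y$;
\item $\J_x\approx\J_y$ if and only if $x\,Q\,y$ and $y\,Q\,x$.
\end{itemize}
In particular, if $\J$ is $F_\sigma$, then $Q$ is Borel reducible to the Kat\v{e}tov order on the tall $F_\sigma$ ideals strictly between $\I$ and $\J$.
\end{teo}
\begin{proof}
Apply Proposition~\ref{prop:family} with $\Phi=\emptyset$. The ideal $\J$ is tall because $\J\nleq_K\I$, so each $\J_x$ is tall. Since $\J_y\le_K\LL_y$, the first assertion follows from (1), and the second from (2) and (3). The third follows from the second and (4). If $\J$ is $F_\sigma$, the union of $\G_x$ with a fixed code of $\J$ is a code of $\J_x$.
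\end{proof}

\begin{coro}
On tall $F_\sigma$ ideals, the Kat\v{e}tov order is a complete $\Sig$ quasi-order, and Kat\v{e}tov equivalence and isomorphism are complete $\Sig$ equivalence relations. The reductions can be chosen to take values strictly above any given $F_\sigma$ ideal, or strictly below any given tall analytic ideal.
\end{coro}
\begin{proof}
Here the relations are $\Sig$ relations on all codes, and the assertion is that the reductions use only codes of tall ideals. Every tall analytic ideal contains a tall $F_\sigma$ ideal $\J$, by Greb\'ik and Vidny\'anszky \cite{grebikvid}. Apply Theorem~\ref{thm:main} to $\Fin<_K\J$.

To work above a given $F_\sigma$ ideal, use the ideals $\LL_x$ of Proposition~\ref{prop:family} with $\J=\mathrm{conv}$, the ideal generated by the sequences in $\mathbb Q\cap[0,1]$ that converge in $[0,1]$. This Borel ideal is not Kat\v{e}tov below any $F_\sigma$ ideal; see \cite{hrusak} or \cite[Section 3]{pelayo}.
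\end{proof}

Taking $Q$ to be inclusion modulo finite sets, we see that every interval in Theorem~\ref{thm:main} contains a copy of $\mathcal P(\omega)/\Fin$. It therefore contains an antichain of size continuum and a copy of every partial order of size $\aleph_1$. For the interval between $\mathcal{ED}$ and $\Fin\times\Fin$, this recovers the embedding obtained in \cite{das}.

The submeasure of the lower endpoint is essential to Proposition~\ref{prop:iteration}. Our argument does not decide the following question.

\begin{question}
Is the Kat\v{e}tov order on all Borel ideals dense?
\end{question}

\section{Ramsey Properties and the Cut-and-Choose Game}

\begin{deff}
Let $n\ge2$ and $1\le l<k$. The relation $\omega\to(\I^+)^n_{k,l}$ says that each $k$-coloring of the $n$-element subsets of the base of $\I$ takes at most $l$ values on the $n$-element subsets of some $\I$-positive set. We omit $l$ when it equals $1$.
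\end{deff}

\begin{deff}
In the \emph{cut-and-choose game} $G_1(\I)$, the current piece is initially the base of $\I$. In each of $\omega$ rounds, player I splits the current piece into two parts, one of which may be empty. Player II selects a nonempty part, which becomes the current piece, and a point of that part. Player I wins if the set of selected points belongs to $\I$; otherwise player II wins.
\end{deff}

We use two facts from \cite[Sections 1 and 2]{pelayo}. First, there are $F_\sigma$ ideals $\mathcal R^n_{k,l}$ such that $\omega\to(\I^+)^n_{k,l}$ fails if and only if $\mathcal R^n_{k,l}\le_K\I$; the case of pairs and two colors is in \cite{hmtu}. Second, if player I has a winning strategy in $G_1(\I)$ and $\I\le_K\J$, then player I has one in $G_1(\J)$.

The ideal $\mathcal{PC}$ of \cite{pelayo} is a tall $F_\sigma$ ideal for which player II wins. The next theorem shows that such ideals are as varied as $F_\sigma$ ideals in general, and that the same is true for every possible combination of Ramsey properties.

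\begin{teo}
Let $\I$ be an $F_\sigma$ ideal. Every $\Sig$ quasi-order is Borel reducible to the Kat\v{e}tov order on the tall $F_\sigma$ ideals $\LL>_K\I$ such that:
\begin{itemize}
\item for all $n,k,l$, $\omega\to(\LL^+)^n_{k,l}$ if and only if $\omega\to(\I^+)^n_{k,l}$;
\item the same player has a winning strategy in $G_1(\LL)$ and in $G_1(\I)$.
\end{itemize}
\end{teo}
\begin{proof}
Let $\Phi_0$ be the set of codes $\G$ such that $\mathcal R^n_{k,l}\le_K\langle\G\rangle$ for some $n,k,l$ with $\mathcal R^n_{k,l}\nleq_K\I$. This set is $\Sig$. Let $\Phi_1$ be the set of codes $\G$ for which player I has a winning strategy in $G_1(\langle\G\rangle)$. Player II has only countably many finite sequences of moves, so a strategy for player I is coded by a real. Being a winning strategy is a coanalytic condition, and hence $\Phi_1$ is also $\Sig$.

Put $\Phi=\Phi_0$ if player I has a winning strategy in $G_1(\I)$, and $\Phi=\Phi_0\cup\Phi_1$ otherwise. No code in $\Phi$ generates a family Kat\v{e}tov below $\I$. Apply Proposition~\ref{prop:family} with this $\Phi$ and $\J=\mathrm{conv}$. By (1)--(3), the map $x\mapsto\LL_x$ is a reduction with values strictly above $\I$. Since $\I\le_K\LL_x$ and $\G_x\notin\Phi$, the two ideals satisfy the same partition relations, and player I has a winning strategy for both or for neither. In the latter case player II has one for both, by Borel determinacy for games on arbitrary sets \cite[Theorem 20.5]{kechris}.
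\end{proof}

We finish with the game for the Solecki ideal \cite{solecki}. Let $\mu$ be the coin-tossing measure on $2^\omega$.

\begin{deff}
Let $\Omega$ be the countable set of clopen subsets of $2^\omega$ of measure $1/2$. The \emph{Solecki ideal} $\mathcal S$ on $\Omega$ is generated by the sets $\{U\in\Omega:x\in U\}$ for $x\in2^\omega$.
\end{deff}

Zapletal asked whether player II has a winning strategy in $G_1(\mathcal S)$; see \cite[Question 3.1]{pelayo}. The answer is negative.

\begin{teo}\label{thm:solecki}
Player I has a winning strategy in $G_1(\mathcal S)$. In fact, player I can ensure that there are $x_0,x_1\in2^\omega$ such that every set selected by player II contains $x_0$ or $x_1$.
\end{teo}
\begin{proof}
A \emph{state} is a pair $C=(C_0,C_1)$ of nonempty clopen sets of equal measure. A state $C'$ \emph{refines} $C$ if $C'_0\subseteq C_0$ and $C'_1\subseteq C_1$. For $W\in\Omega$, put
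\[
\delta_W(C)=\mu(W\cap C_0)+\mu(W\cap C_1)-\mu(C_0),
\]
and let $\Omega(C)=\{W\in\Omega:\delta_W(C)\ge0\}$.

\begin{claim}
Let $C$ be a state and $U\in\Omega(C)$. There are states $C',C''$ refining $C$ such that $\Omega(C)\subseteq\Omega(C')\cup\Omega(C'')$ and each of $C',C''$ has a coordinate contained in $U$.
\end{claim}
\begin{proof}
If $C_0\subseteq U$ or $C_1\subseteq U$, take $C'=C''=C$. Assume otherwise. Since $\delta_U(C)\ge0$, we have
\[
0<\mu(C_0\setminus U)\le\mu(C_1\cap U)<\mu(C_1).
\]
These measures are dyadic rationals, so there is a clopen $V\subseteq C_1\cap U$ with $\mu(V)=\mu(C_0\setminus U)$. Then
\[
C'=(C_0\cap U,\ C_1\setminus V),\qquad C''=(C_0\setminus U,\ V)
\]
are states refining $C$, and each has a coordinate contained in $U$. For every $W$ we have $\delta_W(C)=\delta_W(C')+\delta_W(C'')$, which gives the required inclusion.
\end{proof}

Player I maintains a state $C$ such that the current piece is contained in $\Omega(C)$. The initial state is $(2^\omega,2^\omega)$, for which $\Omega(C)=\Omega$, and the first partition is $\emptyset\cup\Omega$. Suppose that player II has just selected $U$ from the current piece $D\subseteq\Omega(C)$. Player I takes $C',C''$ from the claim and splits $D$ into $D\cap\Omega(C')$ and $D\setminus\Omega(C')$. The new state is $C'$ if player II keeps the first part, and $C''$ otherwise. This preserves the invariant.

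The states refine one another. By compactness, there is a point $x_0$ in all their first coordinates and a point $x_1$ in all their second coordinates. Each selected set contains a coordinate of the next state, and so contains $x_0$ or $x_1$.
\end{proof}

\begin{coro}
There is a two-coloring of $[\Omega]^3$ all of whose homogeneous sets belong to $\mathcal S$. That is, $\Omega\not\to(\mathcal S^+)^3_2$.
\end{coro}
\begin{proof}
Identify $\Omega$ with $\omega$ and fix a winning strategy for player I. For $a\in\omega$, let $\mathcal A_a$ consist of the parts played by the strategy at positions where the points selected so far are distinct and at most $a$. This family is finite. For $a<b<c$, give $\{a,b,c\}$ color $0$ if $b$ and $c$ belong to the same members of $\mathcal A_a$, and color $1$ otherwise.

By the pigeonhole principle, no infinite set is homogeneous of color $1$. Let $H=\{h_0<h_1<\cdots\}$ be homogeneous of color $0$. Then player II can select $h_1,h_2,\ldots$ in order against the strategy. Indeed, suppose that $h_1,\ldots,h_m$ have been selected, where $m\ge0$, and that the current piece contains all $h_j$ with $j>m$. The next two parts belong to $\mathcal A_{h_m}$, so one of them contains all these points. Player II keeps that part and selects $h_{m+1}$. Since the strategy wins, $H\in\mathcal S$.
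\end{proof}

\end{document}
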